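\documentclass[prl,amsfonts,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}

\begin{document}
\title{Gravitational Waves Across the Vanishing Dimensions Cross-over}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Reply [arXiv:1109.3506] to a Comment on ``vanishing dimensions'' argues that planes governed by $(2+1)$-dimensional general relativity (GR) carry no gravity waves, however they are oriented, and leaves the signature of other theories open. We solve the linearized equations on a lattice of planes, junctions included. For GR with flat faces and tensionless junctions, waves are absent at every wavelength, even where space looks three-dimensional. Waves of finite amplitude can stand exactly still. For two-derivative Ho\v{r}ava gravity only a scalar propagates, and on an isotropic lattice of planes its speed drops by a factor $\sqrt{2/3}$ across the cross-over. On the ordered lattice, no local, mirror-symmetric theory of intrinsic fields transmits a cross-polarized wave along an axis. On the cubic lattice GR reduces exactly to the discretized linear Einstein equations in $3+1$ dimensions with one term missing. Supplying it gives two massless tensor modes with a sharp cutoff at the lattice frequency.
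\end{abstract}

\maketitle

The exchange between Sotiriou {\it et al.} \cite{comment} and Mureika and Stojkovic \cite{reply} was conducted in terms of gravity on a single plane, and cannot be settled in those terms. In the ``vanishing'' or ``evolving'' dimensions framework \cite{anch}, space is a lattice of planes which looks three-dimensional from afar. Since general relativity (GR) has no local degrees of freedom in $2+1$ dimensions \cite{djt}, a maximum frequency was predicted for primordial gravity waves \cite{prl}. The Reply \cite{reply} maintains that the absence of waves does not depend on the relative orientation of the planes, and asks what the signature would be in other theories. The Comment \cite{comment} doubts that a theory can resemble $(2+1)$-dimensional GR at short distances and ordinary GR at long ones. All three points depend on what happens where the planes meet, and we decide them here for the classical linearized theory.

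The closest earlier work is that of Chakraborty {\it et al.} \cite{chak}. They showed that a single junction of three or more $(2+1)$-dimensional Einstein spacetimes has string-like degrees of freedom, so the absence of waves on a lattice does not follow from their absence on a plane. They proposed the cubic tessellation of space as a next step and left it for future study. The junction conditions themselves are known \cite{junction}. Four-dimensional gravity has also been sought by linking parallel three-dimensional layers through additional fields \cite{decon}. We know of no previous solution for a lattice of intersecting planes.

Ref.~\cite{anch} gives no gluing rule, so we use the one that GR itself provides. The lattice is any connected, locally finite collection of flat polygons (faces) joined along edges, which end at vertices. Face $f$ carries the Einstein-Hilbert action with coefficient $\kappa_f=1/8\pi G_f>0$, together with the usual boundary and corner terms \cite{hayward}. All faces at an edge induce the same metric $\gamma_{\alpha\beta}$ on its worldsheet. The equations on faces, edges and vertices are
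\begin{gather}
\kappa_fG_{\mu\nu}=t_{\mu\nu},\qquad
\sum\kappa_f(k_{\alpha\beta}-k\gamma_{\alpha\beta})=S_{\alpha\beta},\nonumber\\
\Theta_v-\sum\kappa_f\theta_f=m_v .\label{eom}
\end{gather}
Unlabeled sums run over the adjoining faces. Here $k_{\alpha\beta}$ is the extrinsic curvature of the edge in a face, $\theta_f$ is a corner angle, and $\Theta_v$ is the background value of $\sum\kappa_f\theta_f$. The sources on the right vanish in the background, so the junctions are tensionless. Fields are smooth on each closed face unless stated otherwise.

Let $h_{\mu\nu}$ be the metric perturbation on a face, with signature $(-++)$, $h_{00}=-2n$ and $h_{0a}=N_a$. Define
\begin{align}
K_{ab}&=\tfrac12(\dot h_{ab}-\pa_aN_b-\pa_bN_a),\nonumber\\
E_{ab}&=\dot K_{ab}-\pa_a\pa_bn ,\label{KE}
\end{align}
and let $R=\pa_a\pa_bh_{ab}-\nabla^2h_{aa}$ be the spatial curvature. The tidal field is $E_{ab}=-R_{0a0b}$, and
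\begin{gather}
G_{00}=\tfrac12R,\qquad G_{0a}=\pa_bK_{ab}-\pa_aK,\nonumber\\
G_{ab}=E_{ab}-\delta_{ab}E_{cc}.
\end{gather}
At an edge, $s$ denotes the direction along it, $\perp$ the outward normal in a given face, and $\alpha,\beta\in\{0,s\}$. Then
\be
k_{\alpha\beta}=\tfrac12(\pa_\perp h_{\alpha\beta}-\pa_\alpha h_{\beta\perp}-\pa_\beta h_{\alpha\perp}).\label{k}
\ee
In particular, if $h_{\mu\nu}=\pa_\mu\zeta_\nu+\pa_\nu\zeta_\mu$ on each face, and $X=\sum\kappa_f\zeta_\perp$ on each edge, then
\be
\sum\kappa_fk_{\alpha\beta}=-\pa_\alpha\pa_\beta X,\quad
\sum\kappa_f\delta\theta_f=\sum_{\rm edges}\pa_sX .\label{X}
\ee
In the second relation $s$ points away from the vertex. It holds because displacing a side opens a corner by $\pa_s\zeta_\perp$.

We call $\zeta$ a {\it free displacement} if on every edge $X=0$ and the components $\zeta_\alpha$ agree among the faces. By (\ref{X}) it solves the vacuum equations with arbitrary time dependence. It is therefore a gauge transformation of the linear theory, and has no dispersion relation. Free displacements comprise the coordinate changes and the strings of Ref.~\cite{chak}, whose equations at zero tension begin at second order.

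Our first result is that the claim of the Reply survives the junctions, and holds at all scales.

(A) {\it On any such lattice, every linearized vacuum solution is a free displacement plus terms at most linear in time. There are no waves of any wavelength.}

Indeed, each face is flat and simply connected, so $h_{\mu\nu}=\pa_\mu\zeta_\nu+\pa_\nu\zeta_\mu$ on it. The induced metrics of two faces agree on a common edge. Hence the difference of their $\zeta_\alpha$ is a Killing vector of the flat worldsheet, and is at most linear in $t$. The edge equation and (\ref{X}) give $\ddot X=0$. Therefore $\zeta(t)-\zeta(0)-t\dot\zeta(0)$ is a free displacement, which proves (A).

The same freezing occurs in the full nonlinear theory. Any static assembly of Euclidean polygons with matching edges and $\sum\kappa_f\theta_f=\Theta_v$ solves (\ref{eom}) exactly. Take the cubic lattice with spacing $\ell$ and equal $\kappa_f$. Replace the squares of the $p$-th horizontal plane by parallelograms with sides $\ell(1\pm\epsilon_p)$ and angle $\pi/2-\gamma_p$, where $|\epsilon_p|<1$ and $|\gamma_p|<\pi/2$ are arbitrary. Let the vertical faces be isosceles trapezoids with legs $\ell$. Between planes $p$ and $p+1$, the lower angles of the $xz$ and $yz$ trapezoids have cosines $\pm(\epsilon_p-\epsilon_{p+1})/2$. They add up to $\pi$, as do the upper angles, so each vertex keeps its total of $6\pi$. At small amplitude this is a plane wave with $h_+=2\epsilon_p$ and $h_\times=\gamma_p$. Its profile is arbitrary, and it never moves.

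To see what is missing, we derive the exact $(3+1)$-dimensional equations of the cubic lattice. Set $\ell=\kappa_f=1$. Let $H_{00}$ be the value of $h_{00}$ at a vertex, $H_{0x}$ the mean of $h_{0x}$ on an $x$-edge, and $H_{xy}$ the mean of $h_{xy}$ on an $xy$-face. At a vertex $v$ put
\be
H_{xx}=\int_{-1}^{1}dx\,(1-|x|)\,h_{xx}(v+x\hat{\bf x}),\label{Hxx}
\ee
and similarly for the other axes. The components are then placed as in the lattice models of Xu, Gu and Wen \cite{xgw}. Let $\Delta_xF=F(x+\frac12)-F(x-\frac12)$, and form $\sK_{ij}$ and $\sE_{ij}$ from $H_{\mu\nu}$ as in (\ref{KE}), with $\pa_i\to\Delta_i$.

We couple a conserved source by adding $\frac12T^{\mu\nu}H_{\mu\nu}$ per cell to the Lagrangian. In (\ref{eom}) this means $m_v=T_{00}$ and a uniform shear stress $t_{xy}=T_{xy}$ on each $xy$-face. On an $x$-edge $S_{00}=0$, $S_{0x}=T_{0x}$, and $S_{xx}$ interpolates $T_{xx}$ linearly.

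(B) {\it Linearized solutions on the cubic lattice, up to free displacements, correspond one-to-one to solutions of}
\begin{align}
\tfrac12(\Delta_i\Delta_jH_{ij}-\Delta_j\Delta_jH_{ii})&=T_{00},\label{e00}\\
\Delta_j\sK_{ij}-\Delta_i\sK_{jj}&=T_{0i},\label{e0i}\\
\sE_{ij}-\delta_{ij}\sE_{ll}&=T_{ij},\label{eij}
\end{align}
{\it up to $\delta H_{\mu\nu}=\Delta_\mu Z_\nu+\Delta_\nu Z_\mu$, where $\Delta_0=\pa_t$.}

We first bring a solution $h$ to a normal form. From its averages build a field $\bar h$ as follows. On an $xy$-face, $\bar h_{00}$ interpolates $H_{00}$ bilinearly, $\bar h_{0x}(y)$ and $\bar h_{0y}(x)$ interpolate $H_{0x}$ and $H_{0y}$ linearly, $\bar h_{xy}=H_{xy}$, and $\bar h_{xx}=\bar h_{yy}=0$. The induced metrics of $\bar h$ match on the edges, and its only nonzero Einstein component is $G_{xy}=\sE_{xy}$. The face average of $E_{xy}$ for $h$ is also $\sE_{xy}$, so the face equation gives the off-diagonal part of (\ref{eij}). It follows that $h-\bar h$ is flat:
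\be
h_{\mu\nu}=\bar h_{\mu\nu}+\pa_\mu\zeta_\nu+\pa_\nu\zeta_\mu .\label{normal}
\ee

On one face, let $Z_0$ be the four corner values of $\zeta_0$, and $Z_a$ the four edge means of $\zeta_s$. Since $h$ and $\bar h$ have the same $H_{00}$, $H_{0a}$ and $H_{xy}$,
\be
\dot Z_0=\dot Z_a+\Delta_aZ_0=\Delta_xZ_y+\Delta_yZ_x=0 .
\ee
These imply $\Delta_x\Delta_yZ_0=0$, which leaves three constants in $Z_0$ and three in $Z_a(0)$. The six Killing vectors of the face supply all of them, so we may take $Z=0$. The mismatch of $\zeta_\alpha$ across an edge is then a worldsheet Killing vector with $\zeta_0=0$ at both ends and zero mean $\zeta_s$. Hence it vanishes. Integrating (\ref{Hxx}) by parts gives $H_{xx}=-2[\zeta_x]$, where $[\zeta_x]$ is the jump through the vertex along the $x$-axis. At either end of an $x$-edge, therefore,
\be
X=-[\zeta_y]-[\zeta_z]=\tfrac12(H_{yy}+H_{zz}).\label{ends}
\ee

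We now impose the junction conditions. On an $x$-edge they read $\sum k_{xx}=0$, $\sum k_{00}=S_{xx}$ and $\sum k_{0x}=S_{0x}$. The field $\bar h$ does not contribute to $k_{xx}$, so $X$ is linear in $x$. Then $\sum k_{00}$ is linear in $x$ and $\sum k_{0x}$ is constant. From (\ref{k}), (\ref{X}) and (\ref{ends}), with the first relation taken at the ends of the edge,
\begin{align}
\sum k_{00}&=\sum_{b=y,z}\Delta_b(\Delta_bn+\dot H_{0b})-\ddot X\nonumber\\
&=-\sE_{yy}-\sE_{zz},\\
\sum k_{0x}&=\sum_{b=y,z}\Delta_b(\sK_{xb}+\Delta_xH_{0b})-\pa_x\dot X\nonumber\\
&=\Delta_j\sK_{xj}-\Delta_x\sK_{jj},\\
-\sum\delta\theta_f&=\Delta_x\Delta_yH_{xy}-\tfrac12\Delta_x^2(H_{yy}+H_{zz})\nonumber\\
&\quad+{\rm cyclic}.
\end{align}
These give the diagonal part of (\ref{eij}), then (\ref{e0i}) and (\ref{e00}).

Conversely, let $H$ solve (\ref{e00})--(\ref{eij}). Take $\zeta_0=0$. On the $x$-edges choose $\zeta_x$ with zero mean and limits $\mp H_{xx}/4$ on the $\pm x$ sides of each vertex, and interpolate it linearly across the faces. Do the same for $y$ and $z$. Then (\ref{normal}) has averages $H$, and by the same calculation it solves (\ref{eom}).

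It remains to match the gauge freedoms. If $H=0$, then $\bar h=0$ and $X=0$, so $h$ is a free displacement. For any free displacement, $X=0$ gives $[\zeta_y]+[\zeta_z]=0$ and its cyclic images. All jumps then vanish, and $\delta H_{\mu\nu}=\Delta_\mu Z_\nu+\Delta_\nu Z_\mu$. Every $Z$ arises in this way, from a bilinear $\zeta_0$ and from $\zeta_i$ built as above with mean $Z_i$ and zero end values. This proves (B).

Equations (\ref{e00})--(\ref{eij}) are the linearized Einstein equations in $3+1$ dimensions, with Newton constant $G_4=\ell G_f$, except that (\ref{eij}) lacks the spatial Einstein tensor
\be
\sG_{ij}=\tfrac12\varepsilon_{ikl}\varepsilon_{jmr}\Delta_k\Delta_mH_{lr}.
\ee
This is the one term whose two-dimensional analogue vanishes identically. For a wave vector ${\bf q}$, $\Delta_j$ becomes $i\hat q_j$, with $\hat q_j=(2/\ell)\sin(q_j\ell/2)$. For ${\bf q}\neq0$ the constraints and gauge freedom leave the two transverse-traceless components, as in the continuum, and
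\be
\ddot H^{TT}_{ij}=16\pi G_4T^{TT}_{ij}.
\ee
The lattice thus has the two degrees of freedom of the graviton in each cell, with the usual inertia and no restoring force. By (\ref{eij}) the tidal field vanishes wherever $T_{ij}$ does, so there is neither radiation nor Newtonian attraction.

We turn to the example of the Comment, Ho\v{r}ava gravity \cite{horava}, at two-derivative order. On a single plane it propagates one scalar \cite{svw}. With time scaled so that the coefficient of $R$ is one, its speed is given by
\be
c_s^2=\frac{\lambda-1}{\eta(2\lambda-1)},
\ee
which we take to be finite and positive. On the lattice we complete $R$ by the curvature of the edges and corners, as in GR. A face then has the quadratic Lagrangian
\begin{align}
\frac{L_f}{\kappa_f}={}&\frac12\int\!\big[K_{ab}K_{ab}-\lambda K^2+\eta(\nabla n)^2\big]\nonumber\\
&+\frac12\int nR+\oint n\,k_{ss}-\!\!\sum_{\rm corners}\!\!n\,\delta\theta .\label{L}
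\end{align}
At an edge $n$, $N_s$ and $h_{ss}$ are continuous. We also impose $\sum\kappa_fN_\perp=0$, which for two identical faces says that the preferred slices have no kink.

Integration by parts turns the second line of (\ref{L}) into $\frac12\int h_{ab}(\pa_a\pa_b-\delta_{ab}\nabla^2)n+\frac12\oint h_{ss}\pa_\perp n$. With $\Pi_{ab}=K_{ab}-\lambda K\delta_{ab}$, the face equations are
\begin{gather}
\dot\Pi_{ab}=(\pa_a\pa_b-\delta_{ab}\nabla^2)n,\nonumber\\
\pa_b\Pi_{ab}=0,\qquad R=2\eta\nabla^2n .\label{hface}
\end{gather}
At an edge $\Pi_{\perp\perp}$ is the same on all faces, and
\begin{gather}
\sum\kappa_f\pa_\perp n=\sum\kappa_f\Pi_{s\perp}=0,\nonumber\\
\sum\kappa_f(k_{ss}+\eta\,\pa_\perp n)=0 .\label{hedge}
\end{gather}
At a vertex $\sum\kappa_f\delta\theta_f=0$. We consider a finite lattice, or Bloch waves on a periodic one. Since waves diffract at vertices, we require only that the fields be smooth away from them, with $n$ and $K$ bounded.

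(C) {\it Up to spatial free displacements and reparametrizations of time, the modes of nonzero frequency are exactly}
\be
n=\dot\tau,\quad N_a=-\pa_a\tau,\quad h_{ab}=-2\eta\dot\tau\,\delta_{ab},\label{mode}
\ee
{\it where $\tau$ is one bounded scalar, continuous across the edges, obeying}
\be
\ddot\tau=c_s^2\nabla^2\tau,\qquad \sum\kappa_f\pa_\perp\tau=0 .\label{wave}
\ee

To prove this, let all fields vary as $e^{-i\omega t}$ with $\omega\neq0$, and define $\tau$ by $n=\dot\tau$. The first of (\ref{hface}) gives $\Pi_{ab}=(\pa_a\pa_b-\delta_{ab}\nabla^2)\tau$, that is,
\be
K=\frac{\nabla^2\tau}{2\lambda-1},\qquad K_{ab}=\pa_a\pa_b\tau+(1-\lambda)K\delta_{ab}.\label{Ksol}
\ee
Define $\phi$ and $\zeta_a$ by $\dot\phi=(1-\lambda)K$ and $\dot\zeta_a=N_a+\pa_a\tau$. Then $h_{ab}=2\phi\delta_{ab}+\pa_a\zeta_b+\pa_b\zeta_a$. The gluing conditions and (\ref{hedge}) make $\zeta_a$ a free displacement. It drops out of all the equations, and we remove it. Now $\phi$ is continuous because $h_{ss}$ is, while $R=-2\nabla^2\phi$ and $k_{ss}=\pa_\perp\phi$. Thus $u=\phi+\eta n$ is bounded, continuous and harmonic, with $\sum\kappa_f\pa_\perp u=0$.

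Multiply $\nabla^2u=0$ by $\kappa_f\chi^2u^*$, where $\chi$ vanishes near the vertices, and integrate over the lattice or over one period. The edge terms cancel, and the Cauchy-Schwarz inequality gives
\be
\sum_f\kappa_f\!\int\!\chi^2|\nabla u|^2\le4\sup|u|^2\sum_f\kappa_f\!\int\!|\nabla\chi|^2 .
\ee
Let $\chi$ rise from 0 to 1, linearly in $\ln r$, between distances $\delta^2$ and $\delta$ from each vertex. The right side is $O(1/|\ln\delta|)$, so $u$ depends on time only. A reparametrization of time sets it to zero. Then $\phi=-\eta\dot\tau$, and (\ref{Ksol}) becomes (\ref{wave}).

Conversely, (\ref{mode}) and (\ref{wave}) reproduce (\ref{Ksol}) and so solve (\ref{hface}). They satisfy the edge conditions because $\Pi_{s\perp}=\pa_s\pa_\perp\tau$, $\Pi_{\perp\perp}=-\pa_s^2\tau$ and $u=0$. Being conformal, they change no angle. This proves (C).

The signature asked for in \cite{reply} now follows. The tidal field of these modes is $E_{ab}=\ddot\phi\,\delta_{ab}$, a pure dilation of every face, at all wavelengths. What marks the cross-over is the speed. Short waves cross a face at $c_s$. For long waves we use a standard homogenization argument \cite{zhikov}. Take a periodic lattice of complete planes in Euclidean space, with $\kappa_f$ constant on each plane, and write $\tau=e^{i{\bf q}\cdot{\bf x}}\psi$. The lowest $\omega^2/c_s^2$ is the minimum of $\langle|(\nabla+i{\bf q}_\parallel)\psi|^2\rangle/\langle|\psi|^2\rangle$ over periodic $\psi$. Here averages are weighted by $\kappa_f$ times area, and ${\bf q}_\parallel$ is the projection onto a face.

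At ${\bf q}=0$ the minimum is nondegenerate and $\psi=1$. The term linear in ${\bf q}$ connects this state to others only through $\langle{\bf q}_\parallel\cdot\nabla\psi\rangle$. This is a sum of edge terms, which cancel between opposite faces. The eigenvalue is also even in ${\bf q}$, so perturbation theory gives
\be
\omega^2=c_s^2\left[q^2-\langle({\bf q}\cdot{\bf m})^2\rangle\right]+O(q^4),
\ee
where ${\bf m}$ is the unit normal to a face. For cubic or isotropic orientations $\langle m_im_j\rangle=\delta_{ij}/3$, and the speed falls from $c_s$ to $\sqrt{2/3}\,c_s$, whatever the couplings.

One might hope to recover the graviton with junction tension, a cosmological constant, higher derivatives or further fields. On the ordered lattice of Refs.~\cite{anch,prl}, one argument covers all of these. Take a rectangular lattice with any three spacings. Allow any tensor fields intrinsic to its faces, edges and vertices, with any local equations and gluing conditions. Assume that the equations and the background, which may depend on time, are invariant under reflection in every vertical plane of the lattice, with reflections acting by pullback. For a linear perturbation with the periodicity of the lattice in $x$ and $y$, let $\gamma_p(t)$ be the mean of $h_{xy}$ on the $p$-th horizontal plane.

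(D) {\it If $\gamma_p(t)$ belongs to a solution, so does $C_p\gamma_p(t)$ for arbitrary constants $C_p$. The cross polarization therefore does not propagate along the $z$-axis.}

To see this, project the solution onto its part odd under both $x\to-x$ and $y\to-y$. The result is a solution with the same $\gamma_p$, and by periodicity it is odd under reflection in every vertical plane. A reflection fixes its own plane pointwise, so it acts as the identity on the fields intrinsic to that plane. These perturbations equal their own negatives and vanish. By locality, every remaining equation involves just one horizontal plane. The solution can thus be rescaled plane by plane, which proves (D). In a static periodic background, $C_p=e^{ip\alpha}$ shows that the frequencies do not depend on $q_z$, whereas GR requires $\omega=|q_z|$.

Result (B) shows how to escape this conclusion, and thereby answers the doubt raised in the Comment. Keep GR on the faces of the cubic lattice and add the Lagrangian
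\be
L'=-\tfrac14c_T^2\sum_{\rm cells}H_{ij}\sG_{ij},\label{add}
\ee
in the units of (B). A term of this form appears in the model of Gu and Wen \cite{xgw}. Here it is the only term put in by hand, since the kinetic energy and all four constraints come from the planes. It evades (D) by coupling opposite faces of a cell.

(E) {\it With (\ref{add}) included, the only modes of nonzero frequency, up to free displacements, are two transverse-traceless polarizations with}
\be
\omega^2=\frac{4c_T^2}{\ell^2}\sum_{j=1}^3\sin^2\frac{q_j\ell}{2}\;\le\;\frac{12c_T^2}{\ell^2}.\label{disp}
\ee

Varying (\ref{add}) gives the source $T_{ij}=-c_T^2\sG_{ij}$, which is conserved because $\Delta_j\sG_{ij}=0$. Result (B) therefore applies, and adds $c_T^2\sG_{ij}$ to the left side of (\ref{eij}). In terms of $c_Tt$, $H_{0i}/c_T$ and $H_{00}/c_T^2$, the vacuum equations become precisely those of linearized GR at wave vector $\hat{\bf q}$. This proves (E). For a static density $\rho$, the trace of the modified (\ref{eij}) combines with (\ref{e00}) to give $\Delta_j\Delta_jn=4\pi c_T^2G_4\rho$, so Newton's law is restored as well. The curvature is uniform on each face, and no wave travels within one.

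Observations distinguish sharply between these cases. Gravity waves reach us from distant sources \cite{ligo}, and tensor polarization is strongly favored over a purely scalar one \cite{pol}. The linear theories of (A) and (C) cannot account for this, however small $\ell$ is. The theory of (E) can, if $c_T$ is set equal to the speed of light. It has a sharp maximum frequency, but not the one proposed in \cite{prl}. As an estimate, let a wave at the top of the band (\ref{disp}) be emitted at the cross-over temperature $T_*=1/\ell$, and assume the standard redshift, with entropy degrees of freedom $g_*\simeq107$ then and $g_0\simeq3.9$ now. Its frequency today is
\be
f_{\rm max}\simeq\frac{\sqrt3}{\pi}\left(\frac{g_0}{g_*}\right)^{1/3}T_0\simeq7\times10^{10}\ {\rm Hz},
\ee
where $T_0=2.7$~K. The value $10^{-4}$~Hz found in \cite{prl} for $T_*\sim1$~TeV comes from identifying the shortest wavelength with the Hubble length. The dynamics of this lattice imposes no such limit.

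In conclusion, the absence of gravity waves asserted in the Reply holds for every lattice of flat, tensionless faces, and it persists at long wavelengths, where the scenario needs it to fail. Ho\v{r}ava gravity adds a scalar wave with a calculable change of speed, but no graviton. One coupling across the cells suffices to join $(2+1)$-dimensional GR to linearized four-dimensional gravity. These results are classical and, apart from the static solutions, linear. They do not address couplings induced by quantum loops, the second-order motion of the junction strings, or models with a bulk between the planes. Whether (\ref{add}) has a consistent nonlinear completion remains open.

\begin{thebibliography}{99}
\bibitem{comment} T.~P.~Sotiriou, M.~Visser and S.~Weinfurtner, arXiv:1104.1223.
\bibitem{reply} J.~Mureika and D.~Stojkovic, arXiv:1109.3506.
\bibitem{anch} L.~Anchordoqui, D.~C.~Dai, M.~Fairbairn, G.~Landsberg and D.~Stojkovic, arXiv:1003.5914. For a review see D.~Stojkovic, arXiv:1406.2696.
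\bibitem{djt} S.~Deser, R.~Jackiw and G.~'t~Hooft, Ann.\ Phys.\ {\bf 152}, 220 (1984).
\bibitem{prl} J.~Mureika and D.~Stojkovic, Phys.\ Rev.\ Lett.\ {\bf 106}, 101101 (2011) [arXiv:1102.3434].
\bibitem{chak} A.~Chakraborty, T.~Kibe, M.~Molina, A.~Mukhopadhyay and G.~Policastro, arXiv:2509.20437; see also arXiv:2604.07463.
\bibitem{junction} P.~I.~Fomin and Yu.~V.~Shtanov, arXiv:hep-th/0008183; J.-Y.~Shen, C.~Peng and L.-X.~Li, arXiv:2402.00694; Y.~Guo and R.-X.~Miao, arXiv:2601.21206.
\bibitem{decon} A.~Sugamoto, arXiv:hep-th/0210235; V.~Jejjala, R.~G.~Leigh and D.~Minic, arXiv:hep-th/0212057.
\bibitem{hayward} G.~Hayward, Phys.\ Rev.\ D {\bf 47}, 3275 (1993).
\bibitem{xgw} C.~Xu, arXiv:cond-mat/0609595; Z.-C.~Gu and X.-G.~Wen, arXiv:gr-qc/0606100 and arXiv:0907.1203.
\bibitem{horava} P.~Ho\v{r}ava, Phys.\ Rev.\ D {\bf 79}, 084008 (2009); D.~Blas, O.~Pujol\`as and S.~Sibiryakov, Phys.\ Rev.\ Lett.\ {\bf 104}, 181302 (2010).
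\bibitem{svw} T.~P.~Sotiriou, M.~Visser and S.~Weinfurtner, arXiv:1103.3013, Eq.~(47).
\bibitem{zhikov} For scalar problems on periodic singular structures see V.~V.~Zhikov, Sb.\ Math.\ {\bf 191}, 973 (2000).
\bibitem{ligo} B.~P.~Abbott {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 116}, 061102 (2016).
\bibitem{pol} B.~P.~Abbott {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 123}, 011102 (2019).
\end{thebibliography}
\end{document}
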